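\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\SSS}{\mathbf S}
\newcommand{\h}{\mathfrak h}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\title{The stable homotopy classes of $p$-compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Becker and Schultz conjectured that a compact Lie group of large rank, with its left-invariant framing, is a framed boundary. Bauer showed that every $p$-compact group also represents an element of the stable stems. We determine this element for every connected $p$-compact group when $p\geq5$, and for the exotic $3$-compact group. The main step is a power operation argument showing that the generalized Grassmannians of rank at least $p$ represent zero. As an application, the analog of the Becker--Schultz conjecture holds for $p$-compact groups at every prime $p\geq5$, and the optimal bound on the rank is $2p^2+O(p)$.
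\end{abstract}

\maketitle

\section{Introduction}

A compact connected Lie group $G$ of dimension $d>0$, framed by translation, defines a class $[G]\in\pi_d^s$. The study of these classes goes back to Gershenson \cite{Ger}. Knapp \cite{Knapp} bounded their filtration from below by the rank, and Becker and Schultz \cite{BS} conjectured that $[G]=0$ once the rank is large enough; they expected a bound of about ten. Ossa \cite{Ossa} proved that $72[G]=0$, so Lie groups contribute nothing at primes $p\geq5$. For further work on Lie groups, which we do not use, see \cite{Min03,Min16}.

Bauer \cite{Bauer} extended the construction of $[G]$ to $p$-compact groups and began the calculation of the resulting classes. At each prime $p\geq5$ there are infinitely many simple $p$-compact groups that do not come from Lie groups, and Ossa's theorem does not hold for all of them. This raises the problem of which classes they represent, and in particular whether they produce infinite families. Our first result treats the series of groups that could do so.

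\begin{thm}\label{vanishing}
Let $p$ be an odd prime and $m$ a divisor of $p-1$. Then $[X(m,1,n)]=0$ whenever $n\geq p$.
\end{thm}

We recall the terminology. A \emph{$p$-compact group} \cite{DW} is a loop space $G=\Omega BG$ with finite mod-$p$ homology such that $BG$ is $p$-complete. For $p$ odd, a connected $p$-compact group of rank $r$ is determined by its Weyl group $W<\GL_r(\Z_p)$, and every element of the normalizer of $W$ is induced by an automorphism of $G$. Moreover, $G$ is a product of a $p$-completed Lie group and of simple \emph{exotic} groups, for which $H^*(BG;\Z_p)$ is the polynomial ring of $W$-invariants \cite[Thms.~1.1 and 1.2]{AGMV}.

We write $X(m,l,n)$ and $X_j$ for the groups whose Weyl groups are the Shephard--Todd groups $G(m,l,n)$ and $G_j$. Thus the \emph{generalized Grassmannian} $X(m,1,n)$ has Weyl group $\mu_m\wr\Sigma_n$, where $\mu_m<\Z_p^\times$ is the group of $m$th roots of unity. The case $p=3$, $m=2$ of Theorem~\ref{vanishing} concerns $Sp(n)$, and was treated for $n\neq5,7,11$ by Minami \cite{Min03}.

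In the second part of the paper we compute the remaining classes. They depend on an orientation, so we give them up to a unit in $\Z_p$.

\begin{thm}\label{list}
Let $p$ be odd and let $G$ be an exotic simple $p$-compact group. Then $[G]\neq0$ if and only if $G$ occurs in the following table.
\[
\begin{array}{l|c|c|l}
G&p&\text{rank}&[G]\\ \hline
X(p-1,1,1)=S^{2p-3}&\geq5&1&\alpha_1\\
X(p-1,1,p-2)&\geq5&p-2&\alpha_1\beta_1^{(p-3)/2}\\
X(p-1,1,p-1)&\geq5&p-1&\beta_1^{(p-1)/2}\\
X_{12}&3&2&\beta_2\\
X_8&5&2&\beta_1\\
X_{31}&5&4&\beta_1\beta_2\\
X_{32}&7&4&\beta_1^2
\end{array}
\]
\end{thm}

We claim no novelty for the entries of rank one and two. Since $[G\times G']=[G][G']$, Theorem~\ref{list} and Ossa's theorem determine $[G]$ for all connected $p$-compact groups with $p\geq5$. In particular:

\begin{corollary}\label{bound}
Let $G$ be a connected $p$-compact group with $[G]\neq0$. If $p=5$, then $G$ has rank at most $81$. If $p\geq7$, then $G$ has rank at most $2p(p-1)+1$, and there is such a group of rank $(2p-1)(p-1)$.
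\end{corollary}

Ossa's method turns relations in the $K$-theory of $G/S^1$ into relations on $[G]$. For $G=X(p-1,1,n)$ it gives $p[G]=0$. To remove the last factor of $p$, we take a relation on the quotient of $G$ by a torus of rank $p$ and form its multiplicative norm for the cyclic permutation of the coordinates. The use of extended powers to improve a torsion relation is familiar from Nishida's nilpotence theorem \cite{Nishida}. Here the outcome is governed by a weighted count of the self-maps of a set with $p$ elements.

\section{Transfers for $p$-compact groups}

Throughout, $p$ is odd, $q=2(p-1)$, and $G$ is a connected $p$-compact group of dimension $d>0$, with maximal torus $T$ of rank $r$. All spectra are $p$-completed. Thus $\SSS$ is the $p$-complete sphere, $\pi^*(X)$ is $p$-complete stable cohomotopy, and $K^0(X)$ is $p$-adic $K$-theory.

\subsection{Integration over homogeneous spaces}

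The dualizing spectrum $S_G=(\Sigma^\infty_+G)^{hG}$ is a $d$-sphere, and the map $S_G\to\Sigma^\infty_+G$ is an isomorphism on $H_d$. For a subgroup $H<G$, the spectrum $(\Sigma^\infty_+G)^{hH}$ is the Thom spectrum $(G/H)^\h=G_+\wedge_HS_H$. These facts are proved in \cite{Bauer}; see \cite[\S1]{BC} for their extension to disconnected $H$. For $H'<H<G$, restriction of homotopy fixed points therefore gives transfer maps
\[
\SSS^d\longrightarrow(G/H)^\h\longrightarrow(G/H')^{\h'}.
\]
Given $u\colon(G/H)^\h\to\SSS$, let $\int_{G/H}u\in\pi_d\SSS$ be its composite with the first map. Write $\tr_{H'}^H$ for composition with the second. By definition,
\begin{equation}\label{integration}
[G]=\int_{G/1}1,\qquad\int_{G/H}\tr_{H'}^H(u)=\int_{G/H'}u.
\end{equation}
We will only use transfers between completions of $p$-toral Lie groups. These are pulled back from the usual Pontryagin--Thom transfers $BH^\h\to BH'^{\h'}$, where $\h$ and $\h'$ are the Lie algebras.

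\begin{lemma}\label{isogeny}
Let a finite $p$-group $C$ act on a Lie torus $T'$, and put $H=T'\rtimes C$. Let $f$ be an equivariant isogeny of $T'$ whose kernel $B$ has order prime to $p$. Extend $f$ to $H$ by the identity of $C$, and identify $f^*\h$ with $\h$ by $df$. Then
\[
\tr_C^H(1)=[B]\cdot f^*\tr_C^H(1),
\]
where $[B]\in\pi^0(BC)$ is the class of the finite $C$-set $B$.
\end{lemma}

\begin{proof}
Since $f^{-1}(C)=B\rtimes C$, we have $f^*\tr_C^H(1)=\tr_{B\rtimes C}^H(1)$. The class $\tr_C^{B\rtimes C}(1)$ and the pullback of $[B]$ to $B\rtimes C$ have the same restriction to $C$. They are equal because $C$ has index prime to $p$. Now apply $\tr_{B\rtimes C}^H$ and the projection formula.
\end{proof}

\subsection{The circle transfer}

A class $\chi\in H^2(X;\Z_p)$ is a map from $X$ to the completion of $BS^1$. Let $e^\chi\in K^0(X)$ be the pullback of the Hopf bundle, and let $t(\chi)\in\pi^{-1}(X)$ be the pullback of the circle transfer $t\colon\Sigma BS^1_+\to\SSS$. The transfer of a torus is the product of the transfers of its coordinate circles.

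Up to sign, $t$ is adjoint to the reflection map $\Sigma BS^1_+\to U$ followed by the complex $J$-homomorphism \cite{Mukai}; compare \cite{Ossa}. Looping the $J$-homomorphism and using Bott periodicity, we obtain a natural \emph{additive} map
\begin{equation}\label{J}
J\colon K^0(X)\to\pi^{-1}(X),\qquad J(e^\chi)=t(\chi).
\end{equation}
Note that $t(0)=\eta=0$.

\begin{lemma}\label{determinant}
Let $X$ have finite mod-$p$ homology. For $N$ large, $t(\chi)$ depends only on $\chi$ modulo $p^N$. For $\chi_1,\dots,\chi_l\in H^2(X;\Z_p)$ and $g\in\GL_l(\Z_p)$,
\[
\prod_{i=1}^lt\Big(\sum_jg_{ij}\chi_j\Big)=\det(g)^{-1}\prod_{i=1}^lt(\chi_i).
\]
In particular, $\prod_it(\chi_i)=0$ if one $\chi_i$ is a $\Z_p$-linear combination of the others.
\end{lemma}

\begin{proof}
The group $\pi^{-1}(X)$ is finite, and $e^{p^N\chi}$ tends to $1$ $p$-adically, uniformly in $\chi$. So \eqref{J} gives the first claim. For the second we may therefore assume that $g$ is an integer matrix with positive determinant, and apply Lemma~\ref{isogeny} with $C=1$. For the last, choose $g$ so that one of the new classes is zero.
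\end{proof}

\subsection{Two necessary conditions}

Let $d_1,\dots,d_r$ be the degrees of $W$, and define the \emph{weight} of $G$ to be $w=\sum d_i/(p-1)$. Then $d=qw-r$.

\begin{prop}\label{necessary}
Suppose that $[G]\neq0$, and write $r=2k+\epsilon$ with $\epsilon\in\{0,1\}$.
\begin{enumerate}
\item The weight $w$ is an integer, and $w\geq pk+\epsilon$.
\item $G$ is not of the form $X(m,l,n)$ with $m\mid p-1$ and $l,n>1$.
\end{enumerate}
\end{prop}

\begin{proof}
By naturality, an automorphism of $G$ of degree $c$ on $H^d(G)$ forces $(c-1)[G]=0$. This degree is the determinant of its action on the indecomposable $W$-invariants. A scalar $\zeta\in\mu_{p-1}$ has degree $\zeta^{\sum d_i}$, so $w$ is an integer. In (2), the matrix $\operatorname{diag}(\zeta,1,\dots,1)$ with $\zeta$ of order $m$ normalizes $W$. Its degree is $c=\zeta^{m/l}$, and $c-1$ is a unit.

For the inequality we argue as in \cite{Knapp}. By \eqref{integration}, $[G]$ factors through $t^{\wedge r}$. Since $BP^{-1}(BS^1)=0$, it has Adams--Novikov filtration at least $r$. The $E_2$-term vanishes in filtration $2k+\epsilon$ below the stem $(pk+\epsilon)q-(2k+\epsilon)$, and this bound increases with the filtration \cite{Rav}.
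\end{proof}

\section{Vanishing for generalized Grassmannians}

In this section $G=X(m,1,n)$ and $\mu=\mu_m$. The centralizer of the diagonal circle of $T$ is connected and has Weyl group $\Sigma_n$ \cite[\S7]{DWc}. By the classification it is the completion of $U(n)$. Let $V\in K^0(G/U(n))$ be the class of the standard representation.

\begin{lemma}\label{relation}
In $K^0(G/U(n))$ we have $\sum_{\zeta\in\mu}\psi^{-\zeta}(V)=mn$.
\end{lemma}

\begin{proof}
By the splitting principle it suffices to check this on $G/T$. Since $H^*(G/T;\Z_p)$ is free and even \cite[Thm.~1.5]{AGMV}, the Chern character is injective there. The Chern character of the left side is the $W$-invariant power series $\sum_{i,\zeta}\exp(-\zeta x_i)$, where the $x_i$ are the coordinates of $T$. Its terms of positive degree come rationally from $BG$, so they vanish on $G/T$.
\end{proof}

We will repeatedly use the identity
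\begin{equation}\label{rootsum}
\sum_{1\neq\zeta\in\mu}\frac1{1-\zeta}=\frac{m-1}2,
\end{equation}
which follows by pairing $\zeta$ with $\zeta^{-1}$. All its denominators are units in $\Z_p$. Ossa's argument \cite{Ossa} now takes the following form.

\begin{prop}\label{ossa}
We have $(m+1)[G]=0$. In particular, $[G]=0$ if $m<p-1$.
\end{prop}

\begin{proof}
Let $S^1<T$ be a coordinate circle, with character $x$. On $G/S^1$, Lemma~\ref{relation} gives $\sum_\zeta e^{(1-\zeta)x}=me^x$. Apply $J$. By Lemma~\ref{determinant} and \eqref{rootsum}, the result is $\frac{m-1}2t(x)=m\,t(x)$. Finally, $[G]=\int_{G/S^1}t(x)$.
\end{proof}

\subsection{Norms}

For the rest of this section let $m=p-1$ and $n\geq p$. Let $T'$ be the diagonal torus of $U(p)\leq U(n)$, with coordinates $x_i$ indexed by $i\in\Z/p$. Let $C=\langle\sigma\rangle$ be the group of cyclic permutation matrices, with $\sigma x_i=x_{i+1}$. Put $H=T'\rtimes C$ and $Y=G/T'$. Then $Y_{hC}=G/H$, and $\h$ is the real regular representation of $C$.

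The \emph{norm} of a class $u\colon\Sigma Y_+\to\SSS$ is the composite
\[
Nu\colon(G/H)^\h=(S^\h\wedge Y_+)_{hC}\longrightarrow\big((\Sigma Y_+)^{\wedge p}\big)_{hC}\xrightarrow{u^{\wedge p}}\SSS_{hC}\longrightarrow\SSS,
\]
where the first map is induced by $y\mapsto(\sigma^iy)_i$. Its restriction to $Y$ is $\prod_i\sigma^iu$, with the factors taken in cyclic order. Set $\nu(u)=\int_{G/H}Nu$. The formula for the extended power of a sum \cite{BMMS} gives, for a finite family $(u_\omega)_{\omega\in\Omega}$,
\begin{equation}\label{sum}
\nu\Big(\sum_\omega u_\omega\Big)=\sum_\omega\nu(u_\omega)+\sum_{[a]}\int_Y\prod_i\sigma^iu_{a(i)}.
\end{equation}
Here $[a]$ runs over the $C$-orbits of nonconstant functions $a\colon\Z/p\to\Omega$. No signs occur, because a $p$-cycle is even. We also have
\begin{equation}\label{symmetry}
\nu(-u)=-\nu(u),\qquad\nu(\sigma u)=\nu(u).
\end{equation}
The first identity is \eqref{sum} for the family $(u,-u)$. The second holds because $\sigma\wedge\sigma$ induces the identity on $(S^\h\wedge Y_+)_{hC}$, while $\sigma\colon S^\h\to S^\h$ is equivariantly homotopic to the identity.

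Since $H/C=(S^1)^p$ and the Pontryagin--Thom construction is multiplicative, $Nt(x_0)=\tr_C^H(1)$. Thus
\[
\kappa:=\nu(t(x_0))=\int_{G/C}1,\qquad\text{while}\qquad\int_Y\prod_it(x_i)=[G].
\]

\begin{lemma}\label{units}
Let $g\in\Z_p[C]$ be a unit with augmentation $\varepsilon$, and let $\delta$ be the determinant of multiplication by $g$ on $\Z_p[C]$. Then
\[
\nu(t(gx_0))=\varepsilon^{-1}\kappa+\frac{\delta^{-1}-\varepsilon^{-1}}p\,[G].
\]
\end{lemma}

\begin{proof}
Both sides are locally constant in $g$, so we may assume $g\in\Z[C]$. After adding a large power of $p$, we may also assume that all eigenvalues of $g$ have positive real part. Let $f$ be the isogeny of $T'$ with $f^*x_i=gx_i$. A straight line joins $df$ to the identity through equivariant automorphisms of $\h$. Hence Lemma~\ref{isogeny} gives
\[
Nt(x_0)=[B]\cdot Nt(gx_0).
\]
The kernel $B$ has $\delta$ elements. Exactly $\varepsilon$ of them lie on the diagonal circle, that is, are fixed by $C$. So the inverse of $[B]$ in the $p$-adic Burnside ring of $C$ is
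\[
\varepsilon^{-1}+\frac{\delta^{-1}-\varepsilon^{-1}}p\,[C].
\]
It remains to note that $[C]\cdot Nt(x_0)=\tr_{T'}^H\prod_it(x_i)$ has integral $[G]$.
\end{proof}

\begin{lemma}\label{kappa}
We have $p^2\kappa=0$.
\end{lemma}

\begin{proof}
Let $Z<T'$ be the diagonal circle and $H'=Z\times C<H$. Let $z$ be the projection of $H'$ to $Z$, and let $c$ be a faithful character of $C$. The standard representation of $U(p)$ restricts to the sum of the characters $z+kc$, $k\in\Z/p$. Restricting Lemma~\ref{relation} to $G/H'$, multiplying by $e^z$ and applying $J$, we get
\[
\sum_{\zeta\in\mu}\sum_{k\in\Z/p}t\big((1-\zeta)z+kc\big)=pm\,t(z).
\]
The terms with $\zeta=1$ cancel, since $t(-\chi)=-t(\chi)$. Every other term has the form $(1-\zeta)^{-1}t(z+k'c)$.

Now $t(z+k'c)$ is the transfer of $1$ from the kernel of $z+k'c$. This kernel is conjugate to $C$ in $H$, by a power of the diagonal matrix with entries $e^{2\pi\sqrt{-1}j/p}$, $j\in\Z/p$. Hence $\int_{G/H'}t(z+k'c)=\kappa$ for all $k'$. By \eqref{rootsum} we obtain $p\frac{m-1}2\kappa=pm\kappa$, and $m+1=p$.
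\end{proof}

\subsection{A count of self-maps}

For a map $f\colon\Z/p\to\Z/p$ of sets and $\underline\zeta=(\zeta_i)\in\mu^p$, consider the $p$ linear forms $x_i-\zeta_ix_{f(i)}$. Their determinant is
\[
\Delta(f,\underline\zeta)=\prod_O\Big(1-\prod_{i\in O}\zeta_i\Big),
\]
where $O$ runs over the cycles of $f$. It is either a unit or zero. Put $\lambda(f,\underline\zeta)=\Delta(f,\underline\zeta)^{-1}$ in the first case and $\lambda(f,\underline\zeta)=0$ in the second. In the second case, the forms indexed by some cycle satisfy a linear relation with coefficients in $\mu$. So in both cases Lemma~\ref{determinant} gives
\begin{equation}\label{terms}
\int_Y\prod_it(x_i-\zeta_ix_{f(i)})=\lambda(f,\underline\zeta)\,[G].
\end{equation}

\begin{lemma}\label{count}
The sum $\Lambda=\sum_{f,\underline\zeta}\lambda(f,\underline\zeta)$ is $p$ times a unit of $\Z_p$.
\end{lemma}

\begin{proof}
Fix $f$ and sum over $\underline\zeta$. A point on no cycle contributes a factor $m$. By \eqref{rootsum}, a cycle of length $l$ contributes $m^l\gamma$, where $\gamma=(m-1)/2m$. Thus $\Lambda=m^p\sum_f\gamma^{\operatorname{cyc}(f)}$, where $\operatorname{cyc}(f)$ is the number of cycles.

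A map $f$ with $k$ periodic points consists of a $k$-element subset, a permutation of that subset, and a forest rooted at it. By Cayley's formula there are $kp^{p-k-1}$ such forests. The sum of $\gamma^{\operatorname{cyc}}$ over $\Sigma_k$ is $\gamma(\gamma+1)\cdots(\gamma+k-1)$. Therefore
\[
m^{-p}\Lambda=\sum_{k=1}^p\binom{p-1}{k-1}p^{p-k}\,\gamma(\gamma+1)\cdots(\gamma+k-1).
\]
Modulo $p^2$ only $k=p-1$ and $k=p$ contribute, and we find
\[
m^{-p}\Lambda\equiv\gamma(\gamma+1)\cdots(\gamma+p-2)\cdot(\gamma-1)\pmod{p^2}.
\]
Here $\gamma-1=-p/2m$, so the product preceding it is congruent to $(p-1)!$ modulo $p$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{vanishing}]
By Proposition~\ref{ossa} we may assume $m=p-1$, and then $p[G]=0$. Restrict Lemma~\ref{relation} to $Y$, multiply by $e^{x_0}$ and apply $J$. With $\Omega=\Z/p\times\mu$ and $M=pm$, this gives
\begin{equation}\label{main}
\sum_{(j,\zeta)\in\Omega}t(x_0-\zeta x_j)=M\,t(x_0).
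\end{equation}
We apply $\nu$ to both sides. By \eqref{sum}, the right side becomes
\[
M\kappa+\frac{M^p-M}p\,[G].
\]

On the left side, a function $a\colon\Z/p\to\Omega$ with $a(i)=(j_i,\zeta_i)$ is the same as a pair $(f,\underline\zeta)$ with $f(i)=i+j_i$. Let $\Lambda_0$ be the part of $\Lambda$ coming from constant functions $a$. By \eqref{terms}, the nonconstant functions contribute $\frac{\Lambda-\Lambda_0}p[G]$ to \eqref{sum}.

It remains to add up the terms $\nu(t(x_0-\zeta x_j))$. If $\zeta=1$, the corresponding value of $\lambda$ is zero. The term with $j=0$ then vanishes, and those with $j$ and $-j$ cancel by \eqref{symmetry}, because $\sigma^j(x_0-x_{-j})=-(x_0-x_j)$. If $\zeta\neq1$, Lemma~\ref{units} applies to $g=1-\zeta\sigma^j$. In this case $\varepsilon=1-\zeta$, and $\delta^{-1}$ is the corresponding value of $\lambda$. By \eqref{rootsum} the sum of all the $\varepsilon^{-1}$ is $M'=p(m-1)/2$. So these terms add up to $M'\kappa+\frac{\Lambda_0-M'}p[G]$.

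We have shown that
\[
M'\kappa+\frac{\Lambda-M'}p\,[G]=M\kappa+\frac{M^p-M}p\,[G].
\]
Since $M-M'=p^2/2$, this says
\[
\frac\Lambda p\,[G]=\frac{p^2}2\,\kappa+\Big(\frac{M^p}p-\frac p2\Big)[G].
\]
The right side is zero by Lemma~\ref{kappa} and because $p[G]=0$. By Lemma~\ref{count}, $\Lambda/p$ is a unit.
\end{proof}

\section{Detecting the remaining classes}

In this section $G$ is exotic and cohomology has coefficients in $\F_p$. Let $R=H^*(BT)=\F_p[x_1,\dots,x_r]$. Then $H^*(G/T)=R/\mathfrak a$, where $\mathfrak a$ is generated by the reductions of the basic invariants of $W$. It is a Poincar\'e duality algebra, and $W$ acts on its top degree by $\det^{-1}$, the determinant being taken on $H^2(BT)$.

Let $\PP$ be the algebra of reduced powers. The transfer $\SSS^d\to\Sigma^r(G/T)_+$ induces a $\PP$-linear functional $I\colon R\to\F_p$. It vanishes on $\mathfrak a$, and it is nonzero on the top degree of $R/\mathfrak a$ because $S_G\to\Sigma^\infty_+G$ is nonzero in homology.

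We use the complex version of Singer's algebraic transfer \cite{Singer}. The cofiber of $t$ is $\Sigma^2\mathbf CP^\infty_{-1}$. Hence $t$ is represented in the Adams spectral sequence by the class $\tau\in\Ext^1_\PP(\F_p,\F_p[x])$ of the extension
\[
0\to\F_p[x]\to x^{-1}\F_p[x]\to\F_p\to0.
\]
We suppress internal degrees, and write $\tau^r\in\Ext^r_\PP(\F_p,R)$ for the external power.

\begin{lemma}\label{detect}
If $r\leq q$ and $I_*\tau^r\neq0$ in $\Ext^r_\PP(\F_p,\F_p)$, then $[G]\neq0$.
\end{lemma}

\begin{proof}
The algebra $\PP$ is a retract of the Steenrod algebra. So $I_*\tau^r$ is a nonzero element of the Adams $E_2$-term, of internal degree divisible by $q$. Up to sign it represents $[G]$. By the Cartan--Eilenberg spectral sequence, $E_2^{s,l}=0$ unless $l$ is congruent modulo $q$ to one of $0,\dots,s$. The source of a differential $d_k$ hitting our element would have $s=r-k$ and $l\equiv q+1-k$. Since $r-k<q+1-k<q$, there is no such source.
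\end{proof}

Put $y=x^{p-1}$ and $v_i=y^i/x$. The span $E$ of the $v_i$ with $i\geq1$ is a $\PP$-module summand of $\F_p[x]$, and $\tau$ comes from $\Ext^1_\PP(\F_p,E)$. We have
\[
P^jv_i=\binom{(p-1)i-1}{j}v_{i+j}.
\]
In particular, $P^1v_{p-1}=0$ and $P^pv_1=0$. It follows that
\begin{equation}\label{quotient}
E/\langle v_i\mid i>p+1\rangle=F\oplus L,\qquad F=\langle v_1,\dots,v_{p-1}\rangle,\quad L=\langle v_p,v_{p+1}\rangle,
\end{equation}
as $\PP$-modules. Denote the images of $\tau$ by $\tau_F$ and $\tau_L$.

Let $\DD=\F_p[P^1]/(P^1)^p$, a Hopf subalgebra of $\PP$. As a $\DD$-module, $F$ is a summand of $\F_p[x]$, and $\langle v_0,\dots,v_{p-1}\rangle$ is free. The tensor product of a free module with any module is free, so multiplication by $\tau_F$ is an isomorphism in the Tate cohomology of $\DD$. Thus
\begin{equation}\label{tate}
\Ext^r_\DD(\F_p,F^{\otimes r})\cong\F_p,\quad\text{generated by }\tau_F^r.
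\end{equation}

\subsection{Weyl groups of order prime to $p$}

\begin{prop}\label{nonmodular}
Suppose that $p\nmid|W|$, that $r=2k+\epsilon\leq q$ with $\epsilon\in\{0,1\}$, and that $w=pk+\epsilon$. Then $[G]\neq0$.
\end{prop}

\begin{proof}
We first show that $\GL_r(\F_p)$ acts on $\tau^r$ by $\det^{-1}$. The \v Cech complex
\[
0\to R\to\bigoplus_iR[x_i^{-1}]\to\dots\to R[(x_1\cdots x_r)^{-1}]\to H^r_{\mathfrak m}(R)\to0
\]
for the ideal $\mathfrak m=(x_1,\dots,x_r)$ is an exact sequence of $\PP$-modules. Its pullback along the socle class $(x_1\cdots x_r)^{-1}$ is $\pm\tau^r$. Its extension class is independent of the basis, as one sees by comparison with the \v Cech complex of the union of two bases. The socle transforms by $\det^{-1}$, which proves the claim.

By \eqref{tate}, the restriction of $\tau^r$ to $\DD$ is nonzero. The minimal resolution of $\F_p$ over $\DD$ has differentials alternately $P^1$ and $(P^1)^{p-1}$. On this resolution, $\tau^r$ is represented by a polynomial $u\in R$ of degree
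\[
(p-1)(pk+\epsilon)-r=\sum(d_i-1).
\]
This is the top polynomial degree of $R/\mathfrak a$. By averaging, we may assume that $W$ acts on $u$ by $\det^{-1}$. Necessarily $u\neq0$.

By Chevalley's theorem, $R\cong R^W\otimes R/\mathfrak a$ as graded $W$-modules, and $R/\mathfrak a$ is the regular representation. So $\det^{-1}$ occurs in $R/\mathfrak a$ only in the top degree, and $u$ has nonzero image there. Hence $I(u)\neq0$. This means that $I_*\tau^r$ restricts nontrivially to $\DD$, and Lemma~\ref{detect} applies.
\end{proof}

\subsection{The groups $X_{12}$ and $X_{31}$}

The groups $\Ext^2_\PP(\F_p,\F_p)$ in internal degrees $pq$ and $(2p+1)q$ are one-dimensional, with generators $b_0$ and $k_0$. For $p=5$ we have $b_0k_0\neq0$ \cite[\S4.4]{Rav}.

\begin{lemma}\label{k0}
Let $\phi_L$ be the alternating form on $L$ with $\phi_L(v_p,v_{p+1})=1$. Then $\phi_L$ is $\PP$-linear, and $(\phi_L)_*\tau_L^2$ is a nonzero multiple of $k_0$.
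\end{lemma}

\begin{proof}
The form kills the symmetric tensor $P^1(v_p\otimes v_p)$, so it is $\PP$-linear. Let $Q$ be the Milnor basis element $P^{(0,1)}$, which is primitive and satisfies $Qx=x^{p^2}$. By Milnor's product formula, $Q$ commutes with $P^p$. Thus $[P^p|Q]-[Q|P^p]$ is a cycle in the bar complex.

The class $\tau_L$ is represented by the cocycle sending $\theta\in\PP$ to the $L$-component of $\theta v_0$. This cocycle vanishes on $P^j$ for $j<p$, and takes the values $-v_p$ on $P^p$ and $-v_{p+1}$ on $Q$. Its cup square therefore takes the value $\pm(v_p\otimes v_{p+1}-v_{p+1}\otimes v_p)$ on our cycle, and $\phi_L$ sends this to $\pm2$.
\end{proof}

\begin{prop}\label{modular}
The classes of $X_{12}$ at $p=3$ and of $X_{31}$ at $p=5$ are nonzero.
\end{prop}

\begin{proof}
In both cases $r=p-1$, and in the coordinates chosen below $W$ contains the permutations of the $x_i$. So $I$ restricts to an alternating form on $E^{\otimes r}$, and this restriction determines $I_*\tau^r$. It vanishes on $v_{i_1}\otimes\dots\otimes v_{i_r}$ unless $\sum i_j=w$.

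Write $v_{i_1}\wedge\dots\wedge v_{i_r}$ for the signed sum over all permutations, and put $U=v_1\wedge\dots\wedge v_r$. For a symmetric polynomial $u$ in the $y_i=x_i^{p-1}$, put $\phi(u)=I(Uu)$. If $i_1<\dots<i_r$, then
\[
v_{i_1}\wedge\dots\wedge v_{i_r}=U\cdot s_{(i_r-r,\dots,i_1-1)},
\]
where $s_\lambda$ is the Schur polynomial. Let $h_k$ be the complete symmetric polynomials in the $y_i$. By the Jacobi--Trudi formula, $s_\lambda$ lies in the ideal generated by the $h_k$ with $k\geq\lambda_1$. Hence, if $\phi$ kills the ideal $(h_3,h_4,\dots)$, then $I|_{E^{\otimes r}}$ factors through $(F\oplus L)^{\otimes r}$.

The derivation $\partial=-P^1$ preserves $\mathfrak a$ and satisfies $\partial y_i=y_i^2$. Therefore
\begin{equation}\label{derivative}
\partial h_k=(k+1)h_{k+1}-h_1h_k.
\end{equation}

\emph{The group $X_{12}$.} Here $w=7$, and reduction modulo $3$ identifies $W$ with $\GL_2(\F_3)$. The invariant of degree $6$ reduces, up to sign, to the Dickson invariant $h_3$. So $h_3\in\mathfrak a$, and $h_4\in\mathfrak a$ by \eqref{derivative}. As $\phi$ is concentrated in degree $4$ in the $y_i$, the form $I$ factors through $(F\oplus L)^{\otimes2}$. For degree reasons it is a multiple of $\phi_L$. This multiple is nonzero, because semi-invariance under the diagonal matrices shows that $I$ vanishes on all monomials outside $E^{\otimes2}$. Lemmas~\ref{k0} and \ref{detect} finish this case.

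\emph{The group $X_{31}$.} Here the degrees are $8,12,20,24$, so $w=16$ and $\phi$ is concentrated in degree $6$ in the $y_i$. In Maschke's coordinates (see \cite{Davis}), $W$ contains $W'=G(4,2,4)$, and the invariant of degree $8$ is
\[
\sum_ix_i^8+14\sum_{i<j}x_i^4x_j^4+168z\equiv3(h_1^2+h_2+z)\pmod5,\qquad z=(x_1x_2x_3x_4)^2.
\]
Since $\partial z=3h_1z$, we get
\[
\partial(h_1^2+h_2+z)=3h_3+3h_1(h_1^2+h_2+z).
\]
So $h_3\in\mathfrak a$, and again $h_4\in\mathfrak a$.

Next we show that $\phi(h_1h_5)=\phi(h_6)=0$. Since $P^1U=0$, we have $\phi(\partial h_5)=0$, that is, $\phi(h_6)=\phi(h_1h_5)$. By the Cartan formula,
\[
P^5(v_1\wedge v_2\wedge v_3\wedge v_5)=U\cdot(s_{321}-2s_{42}+3s_6+u'),
\]
where $u'$ is a linear combination of $s_{51}$, $s_{411}$ and $s_{3111}$. Modulo $(h_3,h_4)$, each of the latter three is $\pm(h_1h_5-h_6)$, while $s_{321}\equiv h_1h_5$ and $s_{42}\equiv-h_1h_5$. Applying $I$ gives $6\phi(h_6)=0$, as required.

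Thus $I$ factors through $(F\oplus L)^{\otimes4}$. The only four-element subsets of $\{1,\dots,6\}$ with sum $16$ are $\{1,4,5,6\}$ and $\{2,3,5,6\}$. Hence $I=\phi_F\wedge\phi_L$ on $E^{\otimes4}$, where $\phi_F$ is a $\PP$-linear alternating form on $F$, determined by $\phi_F(v_1,v_4)$ and $\phi_F(v_2,v_3)$.

We claim that $\phi_F\neq0$. The order of $W'$ is prime to $5$, and $U$ is a nonzero multiple of $z$ times the Jacobian of $W'$. That Jacobian is part of a basis of $R$ over $R^{W'}$. Also $z$ is nonzero in $R^{W'}$ modulo the basic invariants of $W$, as it is not a multiple of the invariant of degree $8$. So $U\notin\mathfrak a$. By Poincar\'e duality, $I(Uu)\neq0$ for some $u$, which by averaging we may take to be $W'$-invariant. The ring $R^{W'}$ is generated by $z$ and the symmetric polynomials in the $y_i$, and $z\equiv-h_1^2-h_2$ modulo $\mathfrak a$. Hence $\phi\neq0$, which proves the claim.

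The relation $P^1(v_1\otimes v_3)=3v_2\otimes v_3+v_1\otimes v_4$ now shows that $\phi_F$ is a perfect pairing. Since $\dim F=4$ is prime to $5$, the map $\phi_F\colon F\otimes F\to\F_5$ is a split surjection of $\DD$-modules. By \eqref{tate}, $(\phi_F)_*\tau_F^2$ is nonzero, hence a nonzero multiple of $b_0$.

Finally, $\Sigma_4$ acts on $\tau^4$ by the sign. So the six shuffles in $\phi_F\wedge\phi_L$ contribute equally, and
\[
I_*\tau^4=6\,\big((\phi_F)_*\tau_F^2\big)\big((\phi_L)_*\tau_L^2\big).
\]
This is a nonzero multiple of $b_0k_0$, and Lemma~\ref{detect} applies.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{list}]
We use Toda's calculation of the stems $0<d<p^2q-3$ (see \cite[\S4.4]{Rav}). Apart from the image of $J$, which lies in the stems $d\equiv-1\pmod q$, they have an $\F_p$-basis consisting of the elements $\alpha_1^\epsilon\beta_1^j\beta_i$ in this range, with $\epsilon\in\{0,1\}$, $j\geq0$ and $1\leq i<p$. Here $|\alpha_1|=q-1$ and $|\beta_i|=(ip+i-1)q-2$. In particular, each class in the table generates its stem, which has order $p$. So it suffices to decide when $[G]\neq0$. We go through the list of Clark and Ewing \cite{CE}.

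Let $G=X(m,l,n)$ with $m\mid p-1$; we count the groups of rank one as $X(m,1,1)$. By Propositions~\ref{necessary} and \ref{ossa} and Theorem~\ref{vanishing}, $[G]=0$ unless $l=1$, $m=p-1$ and $n<p$. In that case $w=n(n+1)/2$. The inequality of Proposition~\ref{necessary} fails for $2\leq n\leq p-3$. It is an equality for $n=1,p-2,p-1$, and then $[G]\neq0$ by Proposition~\ref{nonmodular}.

All other groups have rank at least $2$. So $[G]\neq0$ requires that $\sum d_i$ be divisible by $p-1$ and at least $p(p-1)$. This excludes the remaining exotic dihedral groups, for which $p\geq5$ and $\sum d_i\leq p+3$. The exceptional groups have $\sum d_i\leq132$, which forces $p\leq11$. The only ones with $\sum d_i\geq110$ are $G_{19}$ and $G_{34}$, and neither occurs at $p=11$. Those that occur at smaller primes are as follows, with $\sum d_i$ in parentheses:
\[
\begin{array}{ll}
p=3:&G_{12}\ (14),\\
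p=5:&G_8\ (20),\ G_{29}\ (44),\ G_{31}\ (64),\\
p=7:&G_4\ (10),\ G_5\ (18),\ G_{25}\ (27),\ G_{26}\ (36),\ G_{32}\ (84),\ G_{33}\ (50),\ G_{34}\ (132).
\end{array}
\]
At $p=7$ only $G_{32}$ and $G_{34}$ satisfy both conditions. The groups $X_{29}$ and $X_{34}$ have dimensions $84$ and $258$, and these stems vanish at $5$ and $7$ respectively. Proposition~\ref{nonmodular} applies to $X_8$, where $|W|=96$ and $w=5$, and to $X_{32}$, where $|W|=155520$ and $w=14$. The last two cases are Proposition~\ref{modular}.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{bound}]
By Ossa's theorem $G$ has no Lie factor, so it is a product of groups from the table. We have $\alpha_1^2=0$. Toda proved that $\beta_1^{p^2-p+1}=0$, and Lee and Ravenel proved that $\beta_1^{p^2-p-1}\neq0$ for $p\geq7$; see \cite{LR} for both statements.

If $p\geq7$, a factor of rank $2k+\epsilon$ contributes $\alpha_1^\epsilon\beta_1^k$. Hence the rank of $G$ is at most $2(p^2-p)+1$. If $p=5$, a factor contributing $\alpha_1^\epsilon$ and $k$ copies of $\beta_1$ has rank at most $4k+\epsilon$, which gives the bound $81$. For $p\geq7$, the product of $2p-1$ copies of $X(p-1,1,p-1)$ represents $\beta_1^{p^2-p-(p-1)/2}\neq0$.
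\end{proof}

\subsection*{Conclusion and questions}

At a fixed prime $p\geq5$, only finitely many connected $p$-compact groups represent nonzero classes, and these classes all lie in the subring generated by $\alpha_1$, $\beta_1$ and $\beta_2$. Our results do not settle the original conjecture of Becker and Schultz, which concerns the primes $2$ and $3$. We close with two questions.
\begin{itemize}
\item The proof of Theorem~\ref{vanishing} depends on each $\Delta(f,\underline\zeta)$ being a unit or zero. This fails for $Sp(n)$ at $p=2$. Is there a norm argument at that prime which controls the finite $2$-subgroups that then appear?
\item Can the finiteness statement of Corollary~\ref{bound} be proved without the classification of $p$-compact groups?
\end{itemize}

\end{document}
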